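\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Three-dimensional rep-tiles from a quarter turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Marley and Richards proved that the homeomorphism types of 3D rep-tiles are exactly the exteriors of connected graphs in $S^3$. We give a shorter proof. To realize a graph exterior, we cut pipes out of a box along a planar diagram and swing them through a right angle. For the converse, we count cavities and then, as in the original proof, apply Fox's reimbedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{3D rep-tile} of index $k\geq 2$ is a compact connected piecewise linear 3-manifold $X\subset\mathbb{R}^3$ that is the union of $k$ congruent pieces, each similar to $X$, with pairwise disjoint interiors. Their possible topological types were determined by Blair, Marley and Richards.

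\begin{theorem}[\cite{BMR}]\label{main}
A 3-manifold is homeomorphic to a 3D rep-tile if and only if it is homeomorphic to the exterior of a finite connected graph in $S^3$.
\end{theorem}

Later, Blair, Cahn, Kjuchukova and Schwartz \cite{BCKS} showed that every compact smooth $n$-manifold in $\mathbb{R}^n$ with connected boundary is isotopic to a rep-tile. That result is stronger, and its proof, which rests on ball coverings, is considerably longer. The simplest earlier proof of Theorem \ref{main} that we know of is the original one.

That proof is already short, and we keep its outline. A graph exterior is viewed as a box with tunnels, the contents of the tunnels are moved to give a polycube that tiles a cube, and the converse is reduced to a theorem of Fox. Within this outline we dispense with three steps.

\begin{enumerate}
\item \emph{Approximation in space.} In \cite{BMR}, arcs are perturbed relative to a fine cubic lattice, and one needs the fact, asserted there without proof, that the cubes they meet form a tubular neighborhood. Our tunnels are built from a planar diagram and are unions of boxes from the start.
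\item \emph{Auxiliary cubes.} The half turn used in \cite{BMR} carries the drilled cube to one that meets it only along an edge, so three further cubes are attached first. A quarter turn carries the contents of the tunnels straight to an undrilled face. Nothing is added, and there is a single gluing to check.
\item \emph{Minimizing volume.} To show that a rep-tile has connected boundary, \cite{BMR} chooses a surface enclosing the least volume and follows that volume under rescaling. We observe instead that the number $c$ of cavities satisfies $c\geq kc$.
\end{enumerate}

The cost is that our cube is tiled by four copies of the rep-tile rather than two, which makes no difference to Theorem \ref{main}. The proof uses no result of \cite{BMR} or \cite{BCKS}.

Section \ref{prelim} fixes terminology. Section \ref{construction} constructs the rep-tiles, and Section \ref{classification} proves the converse.

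\section{Preliminaries}\label{prelim}

We work in the piecewise linear category. The \emph{exterior} of a graph in $S^3$, or of a family of proper arcs in a ball, is the closure of the complement of a regular neighborhood. We use two textbook facts \cite[Chapter 3]{RS}. The exterior of a tree in $S^3$ is a 3-ball. Gluing a 3-ball to a 3-manifold along a disk in the boundary of each does not change the homeomorphism type of the manifold.

Sets \emph{tile} their union if their interiors are pairwise disjoint. By a \emph{polycube} we mean a finite union of axis-parallel boxes with rational vertices. Passing to a common denominator shows that a polycube is tiled by congruent cubes.

Let $Y\subset\mathbb{R}^3$ be a compact connected 3-manifold. A \emph{cavity} of $Y$ is the closure of a bounded component of $\mathbb{R}^3\setminus Y$. By the Jordan--Brouwer separation theorem, $\partial Y$ has one component bounding each cavity and one further \emph{outer} component, which encloses all the cavities and is disjoint from them.

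\section{Graph exteriors as pinwheel tiles}\label{construction}

The idea of arranging copies of a region around an axis and passing balls from one copy to another goes back to Adams \cite[p.~51]{Adams}. Ross, Schwartz and Ye \cite{RSY} call the resulting tilings pinwheels. We apply this idea to the box with tunnels of \cite{BMR}. Throughout, let
\[
C=[0,1]\times[0,1]\times[-1,1]\qquad\text{and}\qquad \rho(x,y,z)=(-y,x,z).
\]
The four boxes $\rho^i(C)$, $0\leq i\leq 3$, tile the cube $[-1,1]^3$. Figure \ref{pinwheel} shows the construction for one straight tunnel, where the tile is a solid torus. The last step of the proof, from tiling a cube to being a rep-tile, is the observation made for polyominoes by Golomb \cite{Golomb}.

\begin{figure}[h!]
\begin{tikzpicture}[scale=.8]
\foreach \a/\s in {0/45,90/0,180/25,270/10}{
  \begin{scope}[rotate=\a]
    \filldraw[fill=black!\s] (0,0)--(1,0)--(1,3)--(0,3)--(0,2)--(-3,2)--(-3,1)--(0,1)--cycle;
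    \filldraw[fill=black!\s] (2,0) rectangle (3,3);
  \end{scope}}
\node at (.5,1.5) {$M$};
\node at (1.5,1.5) {$A$};
\node at (2.5,1.5) {$M$};
\node at (-1.5,1.5) {$\rho(A)$};
\end{tikzpicture}
\caption{The slice $z=0$ of the four tiles, with $X=M\cup\rho(A)$ darkest. The two parts of $M$ are joined above and below the pipe $A$.}
\label{pinwheel}
\end{figure}

\begin{theorem}\label{realize}
The exterior of any finite connected graph $\Gamma\subset S^3$ is homeomorphic to a 3D rep-tile.
\end{theorem}

\begin{proof}
The exterior of a spanning tree of $\Gamma$ is a ball. The other edges cross this ball in a family $\alpha$ of disjoint proper arcs, and the exterior of $\alpha$ in the ball is the exterior of $\Gamma$. Finitely many boundary points of a ball can be repositioned at will, so we may identify the ball with $C$ in such a way that each arc runs from $(t,0,0)$ to $(t,1,0)$ for some rational $t\in(0,1)$.

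Take a diagram of $\alpha$ in the square $C\cap\{z=0\}$ and redraw it on graph paper. That is, by a planar isotopy make it axis-parallel near each crossing and endpoint, and turn the disjoint arcs that remain into staircases, using rational coordinates throughout. Raise the upper strand at each crossing into a small rectangular bridge, again with rational corners. The resulting arcs have the same diagram as $\alpha$, and hence the same exterior. Thicken them to disjoint solid square pipes of small rational width. Each pipe is a ball that meets $\partial C$ in two squares, one inside the face $y=0$ and one inside the face $y=1$. Let $A$ be the union of the pipes, and set
\[
M=\overline{C\setminus A},\qquad X=M\cup\rho(A).
\]
Then $X$ is a polycube, and $M$ is homeomorphic to the exterior of $\Gamma$.

The boxes $C$ and $\rho(C)$ meet in the face $x=0$ of $C$. This face misses $A$, so it lies in $\partial M$, and it is the image under $\rho$ of the face $y=0$. Each ball of $\rho(A)$ therefore meets $M$ in exactly one square, lying in the boundary of both. Hence $X\cong M$.

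The eight sets $\rho^i(M)$ and $\rho^i(A)$ tile $[-1,1]^3$, and so the four sets $\rho^i(X)=\rho^i(M)\cup\rho^{i+1}(A)$ do too. Cut $X$ into $N$ congruent cubes and put a scaled copy of this tiling in each. This exhibits $X$ as a 3D rep-tile of index $4N$.
\end{proof}

\section{Classification}\label{classification}

For the converse we quote the connected boundary case of Fox's reimbedding theorem.

\begin{theorem}[\cite{Fox}]\label{fox}
A compact connected 3-dimensional submanifold of $S^3$ with nonempty connected boundary is homeomorphic to the exterior of a finite connected graph in $S^3$.
\end{theorem}

This is the same outside input as in \cite{BMR}. No weaker one would do, since Theorem \ref{main} together with the result of \cite{BCKS} implies it. It remains to rule out cavities, and the point is that no piece of a rep-tile fits inside a cavity of another.

\begin{theorem}\label{connected}
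Every 3D rep-tile has connected boundary.
\end{theorem}

\begin{proof}
Let $X$ be a 3D rep-tile with pieces $X_1,\dots,X_k$, and let $R$ be a cavity of $X_i$. Any segment with endpoints in $R$ can be prolonged at both ends to the outer boundary component of $X_i$, so $\operatorname{diam}R<\operatorname{diam}X_i$.

Suppose that another piece $X_j$ meets $R$. Then the interior of $X_j$ meets the neighborhood $X_i\cup R$ of $R$. This interior is connected and misses $X_i\supset\partial R$, so it lies in $R$. That is impossible, because $\operatorname{diam}X_j=\operatorname{diam}X_i$.

Thus $R$ meets no piece but $X_i$. It is therefore a cavity of $X$, and different pieces contribute different cavities. If $X$ has $c$ cavities, then so does each piece, and $c\geq kc$. Since $k\geq2$, we get $c=0$, so $\partial X$ is connected.
\end{proof}

By Theorems \ref{fox} and \ref{connected}, every 3D rep-tile is homeomorphic to the exterior of a finite connected graph. With Theorem \ref{realize}, this proves Theorem \ref{main}.

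\begin{thebibliography}{9}

\bibitem{Adams}
C.~C. Adams, \emph{Tilings of space by knotted tiles}, Math. Intelligencer \textbf{17} (1995), no.~2, 41--51.

\bibitem{BCKS}
R.~Blair, P.~Cahn, A.~Kjuchukova and H.~Schwartz, \emph{Rep-tiles}, arXiv:2412.19986.

\bibitem{BMR}
R.~Blair, Z.~Marley and I.~Richards, \emph{Three-dimensional rep-tiles}, arXiv:2107.10216.

\bibitem{Fox}
R.~H. Fox, \emph{On the imbedding of polyhedra in $3$-space}, Ann. of Math. (2) \textbf{49} (1948), 462--470.

\bibitem{Golomb}
S.~W. Golomb, \emph{Tiling with polyominoes}, J. Combinatorial Theory \textbf{1} (1966), 280--296.

\bibitem{RSY}
J.~Ross, H.~Schwartz and A.~Ye, \emph{Tiling the $4$-ball with knotted surfaces}, arXiv:2505.08976.

\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\end{thebibliography}

\end{document}
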